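# Maximal localized fraction of an inhomogeneous Bose-Einstein condensate in a moving correlated random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random potential pulled supersonically through a trapped quasi-one-dimensional condensate drags a fraction of the atoms. Particular correlations are known to raise this fraction by a factor of two to three. We find the largest fraction that any correlations can produce, at leading order in the disorder amplitude and in the Thomas-Fermi limit. We first prove a formula for the fraction that holds uniformly in the disorder spectrum, including spectra for which the local density approximation fails. We then maximize it over all stationary arrangements of identical impurities on a lattice and over all speckle potentials, and we construct optimal potentials. They outperform uncorrelated and dimerized disorder by a factor that grows at least as the cube root of the size of the cloud.

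## I. INTRODUCTION

Waves in a one-dimensional (1D) random medium are generally localized by interference [1], as has been observed with ultracold atoms [2]. The strength of the effect depends on the correlations of the medium. Random dimers can suppress it at selected energies [3], while speckle patterns produced by two apertures can enhance it [4].

Interactions modify this picture, because a Bose-Einstein condensate (BEC) flows without friction below a critical velocity. For a homogeneous BEC, the drag exerted by a weak supersonic obstacle was obtained in Refs. [5], and the onset of Anderson localization in a moving random potential in Refs. [6].

The trapped case was addressed by Alamir, Capuzzi and Vignolo [7]. They defined the localized fraction as the ratio of the center-of-mass displacement to the distance covered by the disorder. Their simulations showed that this fraction is small at supersonic velocities and that random dimers can increase it. A later study with a dimerized speckle reported an enhancement by a factor of 2–3, visible when the disorder is weak [8]. These works leave open how large the enhancement can be and which correlations achieve it.

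The analytical treatments of the drag in a trap [9,10] evaluate the second-order force in the local density approximation (LDA). They cannot settle this question. The LDA response of a 1D condensate has an inverse-square-root singularity originating at the trap center [11], so it has no finite maximum over disorder spectra.

In this paper we solve the optimization problem at second order in the disorder, without using the LDA. The trap center acts as a caustic for the emitted excitations, and the singularity is replaced by the square of an Airy function, as in the theory of the rainbow [12]. We prove this with an error that is uniform in the spectrum, which allows us to take the supremum over all correlations. The resulting gain is unbounded as the cloud grows.

Section II presents the equation of motion and the classes of random potentials. In Sec. III we state the results, derive them, and compare them with the random-dimer case. Section IV contains our conclusions, and the Appendix proves the ground-state estimates that we use.

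## II. THE MODEL

### A. Equation of motion for the condensate

As in Ref. [7], the axial wavefunction $f$, normalized to one, obeys the nonpolynomial Schrödinger equation [13]

$$
i\hbar\,\partial_t f=\Big[-\frac{\hbar^2}{2m}\partial_z^2+\frac12m\omega_z^2z^2+V(z-vt)+\mu(|f|^2)\Big]f, \tag{1}
$$

$$
\mu(n)=\hbar\omega_\perp\Big[\frac{1+3a_sNn}{\sqrt{1+2a_sNn}}-1\Big]. \tag{2}
$$

Here $N$ is the atom number, $a_s>0$ is the scattering length, and $\omega_z$, $\omega_\perp$ are the trap frequencies. The BEC is prepared in its ground state with the disorder at rest, and the drift starts at $t=0$.

The derivation uses only that $\mu$ is smooth, that $\mu(0)=0$, and that $\mu$ and $G(n)=n\mu'(n)$ have positive derivatives. It therefore covers the cubic Gross-Pitaevskii equation as well.

The Thomas-Fermi density $\bar n(z)$ solves $\mu(\bar n)=\mu_0(1-z^2/R^2)$, with $\mu_0=m\omega_z^2R^2/2$. The local sound speed is given by $mc^2(z)=G(\bar n(z))$. We denote the central values by $n_0$ and $c_0$, and consider the limit

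$$
\varepsilon=\xi/R\to0,\qquad \xi=\hbar/mc_0 . \tag{3}
$$

In this limit the axial trap is opened at fixed $\mu_0$, fixed $\omega_zt$ and fixed drift velocity $v>c_0$.

### B. The random potential

The potential is any statistically homogeneous random function, with its mean subtracted. Its spectral measure $S$, which may contain sharp lines, is defined by

$$
\langle V(z)V(0)\rangle=\int e^{iqz}S(dq),\qquad 
\mathcal S\equiv\int(1+q^2\xi^2)\,S(dq)<\infty . \tag{4}
$$

The spectrum is allowed to depend on $\varepsilon$. We optimize over two classes.

*(i) Impurities on a lattice.* Here

$$
V(z)=V_{\rm dis}\sum_j\sigma_j\,u(z-jd-z_0). \tag{5}
$$

The bump $u$ is a fixed Gaussian, $z_0$ is uniform in $[0,d)$, and $\sigma_j\in\{0,1\}$ is an arbitrary stationary sequence with filling $\langle\sigma_j\rangle=p\in(0,1)$. The Anderson model (AM) and the random dimer model (RDM) of Ref. [7] belong to this class. Write $\langle\sigma_0\sigma_j\rangle=\int_0^{2\pi/d}e^{iqjd}\nu(dq)$ and extend $\nu$ periodically. Then, for $q\ne0$,

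$$
S(dq)=V_{\rm dis}^2\,\frac{|\hat u(q)|^2}{d^2}\,\nu(dq),\qquad \hat u(q)=\int u(z)e^{-iqz}dz. \tag{6}
$$

*(ii) Speckle.* Here $V=V_{\rm dis}|E(z)|^2$, where $E$ is a circular Gaussian field of unit mean intensity. Its spectrum is an arbitrary probability measure $\mathcal P$ within a fixed band, set by the illumination of the diffuser. In this case $S$ is $V_{\rm dis}^2$ times the distribution of $k-k'$, with $k$ and $k'$ drawn independently from $\mathcal P$.

In each class $\mathcal S/V_{\rm dis}^2$ is uniformly bounded.

## III. THE LOCALIZED FRACTION AND ITS MAXIMUM

The center of mass obeys

$$
m\ddot z_{\rm c.m.}+m\omega_z^2z_{\rm c.m.}=F,\qquad F=-\int|f|^2\,\partial_zV\,dz . \tag{7}
$$

Following Ref. [7], we call $\Delta z_{\rm c.m.}/vt$ the localized fraction, although what it measures directly is the drag. Its disorder average starts at second order in $V$, and we denote this leading term by

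$$
\eta=\frac{\langle\Delta z_{\rm c.m.}\rangle^{(2)}}{vt}. \tag{8}
$$

At position $z$ the potential emits Bogoliubov waves of wavevector $\kappa(z)$. For a smooth spectrum, the LDA [9,10] adds up the homogeneous drags [5]:

$$
\kappa(z)=\frac{2m}{\hbar}\sqrt{v^2-c^2(z)},\qquad 
F_{\rm LDA}=\frac{4\pi m}{\hbar^2}\int \bar n(z)\,\frac{dS}{dq}\Big|_{\kappa(z)}dz . \tag{9}
$$

The function $\kappa$ has its minimum $q_0=\kappa(0)$ at the trap center. The region around the center radiates coherently over a length $\ell_c$, in a band of width $\Delta$:

$$
\ell_c=\Big(\frac{q_0a_z^4}{\gamma\rho}\Big)^{1/3},\qquad \Delta=\frac1{\rho\ell_c},\qquad 
\rho=\frac{v^2-c_0^2}{2v^2-c_0^2}. \tag{10}
$$

Here $a_z^2=\hbar/m\omega_z$ and $\gamma=G'(n_0)/\mu'(n_0)$. Note that $\ell_c\sim\varepsilon^{1/3}R$.

We take $0<t<t_*=R/\sqrt{v^2-c_0^2/2}$, which includes all drift distances $vt\le R$.

**Localized fraction for an arbitrary spectrum.** As $\varepsilon\to0$,

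$$
\eta=\mathcal C\Big[\int_{q>0}{\rm Ai}^2\Big(\frac{q_0-q}{\Delta}\Big)S(dq)+o(1)\,\mathcal S\Big], \tag{11}
$$

$$
\mathcal C=\frac{8\pi^2\rho\,n_0\ell_c^2}{\hbar^2}\;\frac{1-\cos\omega_zt}{\omega_z^2\,vt}\ \propto\ \varepsilon^{-4/3}. \tag{12}
$$

The term $o(1)$ is uniform in $S$ and locally uniform in $v$. Moreover, with a constant $C$ independent of $S$ and $\varepsilon$,

$$
|\eta|\le\frac{C}{\varepsilon\,(mc_0^2)^2}\int_{q\ge0}\Big[1+q^2\xi^2+\big(\xi|q-q_0|+\varepsilon^{2/3}\big)^{-1/2}\Big]S(dq). \tag{13}
$$

**Maximum over all correlations.** Let $\alpha_0={\rm Ai}^2(-\zeta_0)\simeq0.287$, with $\zeta_0\simeq1.019$, be the maximum of ${\rm Ai}^2$. Then

$$
\sup\eta=\alpha_0\,\mathcal C\,V_{\rm dis}^2\,[1+o(1)]\times
\begin{cases}
\Phi(p)\,|\hat u(q_0)|^2/d^2 & \text{impurities},\\[2pt]
1/4 & \text{speckle}.
\end{cases} \tag{14}
$$

For impurities we assume that $q_0d/2\pi$ is irrational, which excludes only countably many velocities. For speckle we assume that the band is wider than $q_0$. The function $\Phi$ is the least concave majorant of $\sin^2(\pi p)/\pi^2$ on $[0,1]$:

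$$
\Phi(p)=\begin{cases}
\dfrac{\sin^2\pi p}{\pi^2}, & p_*\le p\le1-p_*,\\[8pt]
\dfrac{\sin^2\pi p_*}{\pi^2p_*}\,\min(p,1-p), &\text{otherwise}.
\end{cases} \tag{15}
$$

Here $p_*\simeq0.371$ solves $\tan\pi p_*=2\pi p_*$.

### A. Reduction to a single Fourier component

In Secs. III A–C we set $m=c_0=R=1$, so that $\hbar=\varepsilon$. We call the position $x$ and write plane waves as $e^{iqx/\varepsilon}$. The symbol $\lesssim$ omits constants independent of $\varepsilon$, $q$ and $S$, and $(\cdot,\cdot)$ is the $L^2$ product.

Let $\phi>0$ be the ground state without disorder at chemical potential $\mu_0$. Its norm is $1+o(1)$, which does not affect the results. We define

$$
n=\phi^2,\quad s=\mu_0(1-x^2),\quad Q=\mu(n)-s,\quad P=-i\varepsilon\partial_x,
$$

$$
L_-=\tfrac12P^2+Q,\qquad L_+=L_-+2G(n).
$$

Since $L_-\phi=0$, we have $(\phi g,L_-\phi g)=\frac12\int n|Pg|^2$ for any $g$. Thus $L_-\ge0$ and $L_+>0$. With $\bar\phi=\sqrt{\bar n}$, the Appendix shows that

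$$
\begin{gathered}
|\phi-\bar\phi|+|P(\phi-\bar\phi)|\lesssim\varepsilon^2s^{-5/2}\quad\text{for } s\ge\varepsilon^{2/3},\\
\int_{s<2\sqrt\varepsilon}n\,dx\lesssim\varepsilon,\qquad (\phi,L_+^{-1}\phi)\lesssim1 .
\end{gathered} \tag{16}
$$

To first order in $V$, $f=e^{-i\mu_0t/\varepsilon}(\phi+a+ib)$ with real $a$ and $b$, and

$$
\varepsilon\dot a=L_-b,\qquad \varepsilon\dot b=-L_+a-\phi V .
$$

The excitation energy $\mathcal E=(a,L_+a)+(b,L_-b)$ satisfies $\dot{\mathcal E}=-2(\dot a,\phi V)$. The second-order force is $F^{(2)}=2(a,\phi\dot V)/v$. Hence

$$
v\int_0^tF^{(2)}dt'=\big[\mathcal E+2(a,\phi V)\big]_0^t . \tag{17}
$$

We now introduce

$$
\Psi=(a,ib),\qquad \mathcal L\Psi=(L_-\Psi_2,\,L_+\Psi_1),\qquad 
\|\Psi\|^2=(\Psi_1,L_+\Psi_1)+(\Psi_2,L_-\Psi_2).
$$

The component $e^{iq(x-vt)/\varepsilon}$ of the potential gives the equation

$$
i\varepsilon\dot\Psi=\mathcal L\Psi+W_qe^{-i\Omega t/\varepsilon},\qquad W_q=(0,\phi e^{iqx/\varepsilon}),\quad \Omega=qv .
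$$

The free evolution $U(t)=e^{-i(\mathcal L-\Omega)t/\varepsilon}$ preserves the seminorm $\|\cdot\|$. Starting from $\Psi=0$, the response equals, up to a phase,

$$
\mathcal RW_q=\frac1\varepsilon\int_0^tU(t')W_q\,dt' .
$$

Different Fourier components of $V$ are uncorrelated. Their mean energy is therefore

$$
E=2\int_{q>0}\|\mathcal RW_q\|^2S(dq).
$$

The actual initial state is $a=-L_+^{-1}\phi(V-\delta\mu)$, $b=0$, with the constant $\delta\mu$ fixed by $(\phi,a)=0$. Its energy is at most $(\phi V,L_+^{-1}\phi V)$. Because $L_+^{-1}$ has a positive kernel, Eq. (16) bounds the mean of this quantity by a constant times $\mathcal S$. The same quantity controls the boundary term in Eq. (17), through the Cauchy-Schwarz inequality. The mean impulse $I(t)=\langle\int_0^tF^{(2)}dt'\rangle$ thus obeys

$$
vI(t)=E+O\big(\sqrt{\mathcal SE}+\mathcal S\big). \tag{18}
$$

The initial velocity of the center of mass vanishes. So does its mean initial position at this order, because the autocorrelation of $V$ is even. Equation (7) then gives

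$$
\langle\Delta z_{\rm c.m.}\rangle^{(2)}=\int_0^t\cos\omega_z(t-t')\,I(t')\,dt' . \tag{19}
$$

It remains to evaluate $\|\mathcal RW_q\|$.

### B. Response of the inhomogeneous cloud

Our tool is the following consequence of $\mathcal R(\mathcal L-\Omega)Y=i[U(t)-1]Y$:

$$
W=(\mathcal L-\Omega)Y+r\quad\Longrightarrow\quad\|\mathcal RW\|\le2\|Y\|+t\|r\|/\varepsilon . \tag{20}
$$

For vectors supported in $|x|\le1$ we may use $\|Y\|\lesssim\|Y\|_{L^2}+\|PY\|_{L^2}$. We shall prove that, for all $q\ge0$,

$$
\|\mathcal RW_q\|^2\lesssim\varepsilon^{-1}\Big[1+q^2+\big(|q-q_0|+\varepsilon^{2/3}\big)^{-1/2}\Big]. \tag{21}
$$

*Edges.* Let $\chi$ be a smooth cutoff that vanishes for $s\le\sqrt\varepsilon$ and equals one for $s\ge2\sqrt\varepsilon$. By Eq. (16), replacing $\phi$ by $g=\chi\bar\phi$ in $W_q$ changes it by $O((1+q)\sqrt\varepsilon)$ in norm. The response changes by $O((1+q)\varepsilon^{-1/2})$, which Eq. (21) allows.

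Let $\bar{\mathcal L}$ be obtained from $\mathcal L$ by setting $Q=0$ and replacing $G(n)$ by $\bar G=G(\bar n)$. The coefficients of $\mathcal L-\bar{\mathcal L}$, and their images under $P$, are $O(\varepsilon^2/s^2)$. They are therefore $O(\varepsilon)$ for $s\ge\sqrt\varepsilon$. Also, $P^jg=O(\varepsilon^{j/2})$.

*Nonresonant components.* For $q\le\sqrt\varepsilon$ we have $\|W_q\|\lesssim q$, and Eq. (20) with $Y=0$ gives a response $O(\varepsilon^{-1/2})$. For $\sqrt\varepsilon\le q\le q_0/2$ and for $q\ge4v$, we take

$$
Y=\frac{2g\,e^{iqx/\varepsilon}}{q^2-\kappa^2(x)}\,\Big(1,\frac{2v}q\Big).
$$

The denominator stays away from zero, since $q_0\le\kappa\le2v$. This vector solves the equation exactly when $\mathcal L$ is replaced by $\bar{\mathcal L}$ and $P$ by $q$. The remaining terms give $\|r\|\lesssim\sqrt\varepsilon$, while $\|Y\|\lesssim\varepsilon^{-1/2}$. The response is again $O(\varepsilon^{-1/2})$.

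*Resonant components.* Let $q_0/2\le q\le4v$, and let $X$ exchange the two components of a vector. Then

$$
X(\bar{\mathcal L}-\Omega)=\tfrac12P^2-M,\qquad M=\begin{pmatrix}-2\bar G&\Omega\\ \Omega&0\end{pmatrix}.
$$

With $\Sigma=\sqrt{\bar G^2+\Omega^2}$, the eigenvalues of $M$ are $k^2/2\equiv\Sigma-\bar G$ and $-\Sigma-\bar G$. The corresponding eigenvectors are

$$
m_+=(\sin\vartheta,\cos\vartheta),\qquad m_-=(\cos\vartheta,-\sin\vartheta),\qquad \sin\vartheta=\frac{k}{2\sqrt\Sigma}.
$$

Put $\theta=\int_0^xk\,dy$ and $\Theta=qx-\theta$, and define

$$
Y=Bm_++g\,e^{iqx/\varepsilon}\Big[\frac{\cos\vartheta\;m_-}{q^2/2+\Sigma+\bar G}-\frac{\sin\vartheta\;m_+}{k(q+k)}\Big], \tag{22}
$$

$$
B=\frac{A(x)\,e^{i\theta/\varepsilon}}{\sqrt{\Omega k}},\qquad 
A(x)=\frac i\varepsilon\int_{x_1}^xg\sqrt{\frac{\Omega k}{4\Sigma}}\;e^{i\Theta/\varepsilon}dy . \tag{23}
$$

By construction, $(P-k)B=(g\sin\vartheta/k)\,e^{iqx/\varepsilon}+O(\varepsilon|A|)$. Applying $P$ once more gives

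$$
\tfrac12(P^2-k^2)B=\frac{q+k}{2k}\,g\sin\vartheta\,e^{iqx/\varepsilon}+O(\varepsilon|A|+\sqrt\varepsilon).
$$

The bracket in Eq. (22) supplies the rest of the source $g\,e^{iqx/\varepsilon}(\sin\vartheta\,m_++\cos\vartheta\,m_-)$. Hence $Y$ solves the problem with a remainder that obeys

$$
|r|+|Pr|\lesssim\varepsilon|A|+\sqrt\varepsilon . \tag{24}
$$

We split $g$ smoothly into three parts. The central part $g_0$ equals $g$ for $|x|\le x_0$ and vanishes for $|x|\ge2x_0$, where $x_0$ is small and fixed. The other two parts lie to its left and to its right.

For the left and central parts we choose $x_1=-1$ and cut off $B$ smoothly near $x=1/2$. For the right part we choose $x_1=1$ and cut off near $x=-1/2$. The cutoffs preserve Eq. (24), and each $Y$ is supported in $s\ge\sqrt\varepsilon$. By Eq. (20), each part produces a response $\lesssim\sup|A|+\varepsilon^{-1/2}$.

To bound $A$ we use van der Corput's lemma [14]. Suppose that $|\Theta^{(j)}|\ge\lambda$ on an interval, with $\Theta'$ monotone if $j=1$. Then, on that interval,

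$$
\Big|\int h\,e^{i\Theta/\varepsilon}dy\Big|\le C_j(\varepsilon/\lambda)^{1/j}\Big(\sup|h|+\int|h'|\Big).
$$

Here $|\Theta''|=|k'|\gtrsim|x|$, because $k$ decreases with $\bar G$ at a nonzero rate and $|\bar G'|\gtrsim|x|$. For the outer parts, $j=2$ gives $|A|\le C(x_0)\varepsilon^{-1/2}$. Near the center $|\Theta'''|\gtrsim1$, so $j=3$ gives $|A|\le C\varepsilon^{-2/3}$ with $C$ independent of $x_0$.

The central bound improves away from $q_0$. From $k^2\bar G+k^4/4=q^2v^2$ we obtain

$$
\Theta'=q-k=(q-\kappa)\,\frac{q^2(q+\kappa)}{(q+k)(4\bar G+q^2+k^2)} . \tag{25}
$$

Let $D=|q-q_0|\ge\varepsilon^{2/3}$. For $|x|$ below a small multiple of $\sqrt D$ we have $|\Theta'|\gtrsim D$, and elsewhere $|\Theta''|\gtrsim\sqrt D$. Therefore

$$
|A|\lesssim D^{-1}+\varepsilon^{-1/2}D^{-1/4}\lesssim\varepsilon^{-1/2}D^{-1/4}.
$$

This proves Eq. (21). It implies $E\lesssim\varepsilon^{-4/3}\mathcal S$, so the error in Eq. (18) is $O(\varepsilon^{-2/3}\mathcal S)$. Equation (13) now follows from Eq. (19).

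### C. Emission from the trap center

In our units, the scales (10) become $\ell_c=(\varepsilon/\rho\beta)^{1/3}$ and $\Delta=\varepsilon/\rho\ell_c$. Here $\beta=\gamma\omega_z^2/q_0$ is the coefficient in $\kappa=q_0+\beta x^2+O(x^4)$. We set $q=q_0+\zeta\Delta$ with $\zeta$ bounded. Up to $C(x_0)\varepsilon^{-1/2}$, the response is that of the central source $W^{c}=(0,g_0e^{iqx/\varepsilon})$.

*Emitted amplitude.* For $x\ge2x_0$, $A(x)$ equals a constant $A_\infty$. At $x=0$ and $q=q_0$, the fraction in Eq. (25) equals $\rho$, and $\Omega k/4\Sigma=v\rho$. The substitution $x=\ell_cy$ gives $\Theta/\varepsilon=\zeta y-y^3/3+o(1)$ for bounded $y$. By the case $j=1$ of the lemma, the region $|y|>y_1$ contributes $O(y_1^{-2})$ to the integral over $y$, uniformly in $\varepsilon$. Hence

$$
|A_\infty|^2=\frac{4\pi^2v\rho\,n_0\ell_c^2}{\varepsilon^2}\big[{\rm Ai}^2(-\zeta)+o(1)\big]. \tag{26}
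$$

*Propagation.* We now show that $|A_\infty|^2$ is the emitted power. The group velocity is $v_g=k\Sigma/\Omega=k/\sin2\vartheta$, and $\tau(x)=\int_0^xdy/v_g$ is the travel time from the center. For a smooth envelope $h$ compactly supported inside the cloud, define

$$
Y[h]=\frac{e^{i\theta/\varepsilon}}{\sqrt{\Omega k}}\Big[h\,m_++\frac{i\varepsilon}{2\Sigma}\big(k\vartheta'h-\cos2\vartheta\;\partial_\tau h\big)m_-\Big]. \tag{27}
$$

Using $m_+'=\vartheta'm_-$ and $Xm_+=\sin2\vartheta\,m_++\cos2\vartheta\,m_-$, direct substitution yields

$$
(\mathcal L-\Omega)Y[h]=-i\varepsilon Y[\partial_\tau h]+O(\varepsilon^2),\qquad 
\|Y[h]\|^2=\int|h|^2d\tau+O(\varepsilon).
$$

By Duhamel's formula, as long as the translated envelope stays inside the cloud,

$$
U(t')Y[h]=Y[h(\tau-t')]+O(\varepsilon). \tag{28}
$$

Let $\Gamma$ be a smooth step, equal to one for $x\le2x_0$ and to zero for $x\ge3x_0$. Multiply the vector (22) for the central source by $\Gamma$. Then add $A_\infty$ times the term of Eq. (27) proportional to $\partial_\tau h$, with $h=\Gamma$. The resulting vector $Y^c$ is supported in $|x|\le3x_0$ and satisfies

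$$
(\mathcal L-\Omega)Y^c=W^c-i\varepsilon A_\infty Y[\partial_\tau\Gamma]-r,
$$

$$
\|Y^c\|+\|r\|/\varepsilon\le C\sqrt{x_0}\,\varepsilon^{-2/3}+C(x_0)\,\varepsilon^{-1/2}.
$$

The first constant is independent of $x_0$. Indeed, the terms of order $\varepsilon|A|$ left in $r$ involve only derivatives of $k$ and $\vartheta$, and they occupy an interval of length $O(x_0)$.

By Eq. (20), $\mathcal RW^c$ equals $iA_\infty\int_0^tU(t')Y[\partial_\tau\Gamma]\,dt'$ within this error. Since $U$ preserves the norm, we can shift the integration range to $[-t/2,t/2]$. At $q=q_0$,

$$
v_g^2=\frac{2\Sigma^2}{\Sigma+\bar G}\le2\Sigma(0)=4v^2-2 .
$$

A packet therefore needs at least a time $t_*/2$ to reach either edge. For $t<t_*$ and small $x_0$, Eq. (28) applies throughout the shifted range. The squared norm of the integral is

$$
\int|\Gamma(\tau+t/2)-\Gamma(\tau-t/2)|^2d\tau+O(\varepsilon)=t+O(x_0)+O(\varepsilon).
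$$

Letting first $\varepsilon\to0$ and then $x_0\to0$, we obtain

$$
\|\mathcal RW_q\|^2=t\,|A_\infty|^2+o(\varepsilon^{-4/3}). \tag{29}
$$

This holds uniformly for bounded $\zeta$ and for times in any closed subinterval of $[0,t_*)$.

For large $|\zeta|$, Eq. (21) bounds $\varepsilon^{4/3}\|\mathcal RW_q\|^2$ by a multiple of $|\zeta|^{-1/2}+\varepsilon^{1/3}(1+q^2)$. Likewise ${\rm Ai}^2(-\zeta)\lesssim|\zeta|^{-1/2}$. Equations (26) and (29) therefore give the response for all $q$, with an error $o(\varepsilon^{-4/3})(1+q^2)$.

By Eq. (18), $I(t)$ is linear in $t$ within an error $o(\varepsilon^{-4/3})\mathcal S$. Inserting it in Eq. (19) and restoring units proves Eq. (11).

As a check, for $\zeta\gg1$ the average of ${\rm Ai}^2(-\zeta)$ over its oscillations is $1/(2\pi\sqrt\zeta)$. This reproduces the singularity of Eq. (9), including its coefficient.

### D. Optimal distribution of impurities and optimal speckle

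Let $J=[q_0-\delta q,\,q_0+\delta q]$ with $\delta q>0$ fixed. Since $\Delta\to0$ and ${\rm Ai}$ vanishes at infinity, Eq. (11) gives

$$
\eta\le\mathcal C\,[\alpha_0S(J)+o(1)\mathcal S]. \tag{30}
$$

Conversely, a spectral weight $w$ concentrated within $o(\Delta)$ of $q_*=q_0+\zeta_0\Delta$ gives $\eta\ge\mathcal C[\alpha_0w-o(1)\mathcal S]$. To prove Eq. (14), we must find the largest weight that each class can place near a given wavevector.

*Impurities: upper bound.* For a block of $L$ sites, let

$$
p_L=\frac1L\sum_{j=1}^L\sigma_j,\qquad Z_L=\frac1L\sum_{j=1}^L\sigma_je^{-iq_0jd}.
$$

The spectral representation of $\langle\sigma_0\sigma_j\rangle$ and the inequality $\cos x\ge1-x^2/2$ give

$$
\langle|Z_L|^2\rangle\ge\Big[1-\frac{(Ld\,\delta q)^2}{12}\Big]\nu(J). \tag{31}
$$

In each realization, $|Z_L|=L^{-1}\sum_j\sigma_j\cos(q_0jd-\alpha)$ for some phase $\alpha$. Since $0\le\sigma_j\le1$, for every $y\in[0,1]$ we have

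$$
|Z_L|\le p_L\cos\pi y+\frac1L\sum_{j=1}^L\big[\cos(q_0jd-\alpha)-\cos\pi y\big]_+ ,
$$

where $[x]_+=\max(x,0)$.

The angles $q_0jd$ are equidistributed, because $q_0d/2\pi$ is irrational. The last average therefore tends to $\sin(\pi y)/\pi-y\cos\pi y$. By equicontinuity, the convergence is uniform in $\alpha$ and $y$. Choosing $y=p_L$ gives $|Z_L|\le\sin(\pi p_L)/\pi+o(1)$ for all configurations. By Jensen's inequality,

$$
\langle|Z_L|^2\rangle\le\langle\Phi(p_L)\rangle+o(1)\le\Phi(p)+o(1). \tag{32}
$$

We combine Eqs. (6) and (30)–(32), and take the limits $\varepsilon\to0$, $\delta q\to0$ and $L\to\infty$ in that order. This gives the upper bound in Eq. (14).

*Impurities: optimal patterns.* For $p_*\le p\le1-p_*$, draw $\alpha$ uniformly in $[0,2\pi)$ and set

$$
\sigma_j=1\quad\Longleftrightarrow\quad\cos(q_*jd-\alpha)>\cos\pi p . \tag{33}
$$

This is a cut-and-project sequence of the kind familiar from quasicrystals [15]. It is stationary and has filling $p$. Its first Fourier coefficient in $\alpha$ has modulus $\sin(\pi p)/\pi$, so $\nu$ has a line of weight at least $\Phi(p)$ at $q_*$.

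For $p<p_*$, we use the pattern of filling $p_*$ with probability $p/p_*$, and the empty lattice otherwise. For $p>1-p_*$, we similarly mix the pattern of filling $1-p_*$ with the full lattice. The line weight is again at least $\Phi(p)$.

Long-range order is not required. Divide the lattice into blocks of $L$ sites, with a uniformly random origin, and make the random choices independently in each block. This multiplies the covariance of the $\sigma_j$ by $[1-|j|/L]_+$, which broadens the line over a width of order $1/Ld$. The weight stays within $o(\Delta)$ of $q_*$ whenever $Ld\gg\ell_c$. Since $\ell_c\ll R$, the optimum is reached by disorder whose correlation range is much shorter than the cloud.

*Speckle.* Take $\delta q<q_0/3$, and call $k$ and $k'$ adjacent if $|k-k'|\in J$. No three points are mutually adjacent, because the largest of their three separations would be at least $2(q_0-\delta q)>q_0+\delta q$. We can thus use Mantel's argument for graphs without triangles [16].

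Let $N(k)$ be the $\mathcal P$-measure of the points adjacent to $k$, and let $e=\int N\,d\mathcal P$. Adjacent points have disjoint sets of neighbors, so $N(k)+N(k')\le1$. Integrating over adjacent pairs gives

$$
e\ge2\int N^2d\mathcal P\ge2e^2 .
$$

Hence $e\le1/2$, and $S(J)=V_{\rm dis}^2\,e/2\le V_{\rm dis}^2/4$.

Two equally bright slits of width $o(\Delta)$, separated by $q_*$, attain this bound. The two-aperture geometry, proposed in Refs. [4] for single particles, is thus optimal for the trapped BEC. This completes the proof of Eq. (14).

### E. Comparison with short-range correlations

Consider an impurity sequence with $\sum_j|{\rm cov}(\sigma_0,\sigma_j)|\le\Lambda$. Its measure $\nu$ consists of lines at the multiples of $2\pi/d$ and of a density bounded by $\Lambda d/2\pi$, with total weight $p\le1$ per period. Splitting the integral in Eq. (13) at $|q-q_0|=1/\Lambda d$, we find

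$$
|\eta|\lesssim\varepsilon^{-1}\big(1+\sqrt\Lambda\big)\Big(\frac{V_{\rm dis}}{mc_0^2}\Big)^2 \tag{34}
$$

at the velocities covered by Eq. (14). For the AM, the RDM and random clusters of any fixed size, $\Lambda$ is bounded. The optimum (14), which is of order $\varepsilon^{-4/3}$, therefore exceeds all of them by a factor that grows at least as $(R/\xi)^{1/3}$.

To estimate the prefactor, we take the AM value from the LDA, Eq. (9). We assume that no multiple of $2\pi/d$ lies in the range of $\kappa$. The gain is then

$$
\frac{\sup\eta}{\eta_{\rm AM}}\simeq4\pi^2\alpha_0\,\frac{\rho\,n_0\ell_c^2}{d}\;\frac{\Phi(p)}{p(1-p)}\;\frac{|\hat u(q_0)|^2}{\int\bar n\,|\hat u(\kappa)|^2dz}. \tag{35}
$$

For Gaussian bumps the last factor exceeds one, since $\kappa\ge q_0$.

The trap of Ref. [7] contains $10^5$ atoms of $^{87}$Rb, with $a_s=80$ Bohr radii, $\omega_\perp=2\pi\times500$ Hz and $\omega_z=2\pi\times7$ Hz. Its Thomas-Fermi profile has $R\simeq89\,\mu$m, $c_0\simeq2.2$ mm/s, $n_0\simeq0.0096\,\mu{\rm m}^{-1}$ and $\gamma\simeq0.52$. For $v=2.8$ mm/s, $d=780$ nm and $p=1/2$, we have $\rho\simeq0.28$ and $\ell_c\simeq21\,\mu$m. Equation (35) then gives a gain of about 7, before the last factor is included.

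The same analysis suggests a different reading of the peak reported in Ref. [7] near $v=1.1c$, where $c=3.06$ mm/s is the velocity unit of that work. Both the AM and the RDM have a line of weight $p^2$ at $q=2\pi/d$. It lies in the range of $\kappa$ when

$$
v_B\le v\le\sqrt{v_B^2+c_0^2},\qquad v_B=\pi\hbar/md,
$$

and by Eq. (11) it meets the caustic at the upper end of this interval. For $d=780$ nm the interval is $0.96c\le v\le1.20c$. For $d=390$ nm it lies above $1.9c$, outside the range explored there. A Bragg resonance of the underlying lattice would thus explain why the peak appears in both models at high filling and disappears when $d$ is halved.

We stress that $\eta$ is the second-order term, so the limit of weak disorder is taken before $\varepsilon\to0$. We have not proved how the admissible amplitude depends on $\varepsilon$. Heuristically, the nonlinear frequency shift of the emitted wave must remain below the width of the caustic, which requires $V_{\rm dis}\ll\varepsilon mc_0^2$ up to form factors. The amplitude used in Ref. [7] is larger than this, so we expect the optimal patterns to be affected by saturation at that amplitude.

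## IV. CONCLUSIONS

We have determined the largest fraction of a trapped BEC that a weak supersonic random potential can drag, in the Thomas-Fermi limit and for drift distances up to about the cloud radius. Equation (11) gives the fraction uniformly in the disorder spectrum, and Eq. (14) gives its sharp maximum for lattice impurities and for speckle. The maximum is attained by quasiperiodic domains in the first case and by two narrow slits in the second.

Short-range correlations, such as dimers, leave the fraction at most of order $(V_{\rm dis}/mc_0^2)^2R/\xi$ at generic velocities. Correlations that extend beyond $\ell_c$ raise it to order $(V_{\rm dis}/mc_0^2)^2(R/\xi)^{4/3}$. The exponent is fixed by the inhomogeneity of the cloud, through the caustic at its center. The optimum at finite disorder amplitude remains open.

## APPENDIX: GROUND-STATE ESTIMATES

Estimates similar to Eq. (16) are known for the cubic equation [17]. We give a direct proof for general $\mu$. The ground state is even, decreases with $|x|$, and obeys $\varepsilon^2\phi''=2Q\phi$. At its maximum $Q\le0$, so $n\le n_0$. On this range of densities, $\mu'$ lies between two positive constants.

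For $|x|<1$, define

$$
\psi_\pm=\bar\phi\,(1+y)^{\pm1},\qquad y=K\varepsilon^2/s^3 .
$$

Since $\bar n/s$ is smooth and positive, $|\psi_\pm''/\psi_\pm|\le C/s^2$ with $C$ independent of $K$ and $\varepsilon$. We claim that $\psi_-\le\phi\le\psi_+$ for large $K$ and small $\varepsilon$. Below, $c_1$ denotes a positive constant independent of $K$.

The ratio $\phi/\psi_+$ tends to zero at $x=\pm1$. At a maximum larger than one, we would have

$$
c_1sy\le Q\le\frac{\varepsilon^2\psi_+''}{2\psi_+}\le\frac CK\,sy,
$$

which is impossible for large $K$.

The ratio $\phi/\psi_-$ diverges at $x=\pm1$. At a minimum smaller than one, we would have

$$
-\frac CK\,sy\le\frac{\varepsilon^2\psi_-''}{2\psi_-}\le Q\le-\frac{c_1sy}{1+y}.
$$

For $y\le2$ this is impossible for large $K$. For $y>2$ the point is close to an edge. There, with $\lambda=\frac12+\frac{3y}{1+y}\ge\frac52$,

$$
\frac{\psi_-''}{\psi_-}=\frac{s'^2}{s^2}\Big[\lambda^2-\lambda-\frac{9y}{(1+y)^2}\Big]+O(1/s)>0,
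$$

which contradicts $Q<0$. This proves the claim.

For $s\ge\varepsilon^{2/3}$ it follows that $|\phi-\bar\phi|\lesssim\varepsilon^2s^{-5/2}$ and $|Q|\lesssim\varepsilon^2/s^2$. The equation for $\phi$ then gives $|\phi''|+|\bar\phi''|\lesssim s^{-3/2}$. Interpolating between these bounds on intervals of length comparable to $s$ yields $|\phi'-\bar\phi'|\lesssim\varepsilon/s^2$. This proves the first estimate in Eq. (16).

By monotonicity, $n\lesssim\sqrt\varepsilon$ for $s\le2\sqrt\varepsilon$. The layer $|s|\le2\sqrt\varepsilon$ therefore has mass $O(\varepsilon)$. For the exterior, let $\chi_1$ be a cutoff equal to one for $s\le-2\sqrt\varepsilon$ and to zero for $s\ge-\sqrt\varepsilon$. Since $Q\ge-s$,

$$
\sqrt\varepsilon\int n\chi_1^2\le(\phi\chi_1,L_-\phi\chi_1)=\frac{\varepsilon^2}2\int n\chi_1'^2\lesssim\varepsilon^2 .
$$

This proves the second estimate.

Finally, differentiating the equation for $\phi$ gives

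$$
L_+(\phi-x\phi')=2\,[G(n)+\mu_0x^2+Q]\,\phi .
$$

For $x^2\ge3/4$ the bracket is at least $\mu_0/2$, because $Q\ge-s$. For $x^2\le3/4$ it is bounded below by a positive constant, because $Q=O(\varepsilon^2)$ and $n$ stays away from zero. The positivity of the kernel of $L_+^{-1}$ then implies $L_+^{-1}\phi\lesssim\phi-x\phi'$. Hence $(\phi,L_+^{-1}\phi)\lesssim\frac32\int n$, which is the third estimate.
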